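# Star transposition Gray codes for multisets: a proof of the Shen–Williams conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A star transposition exchanges the first entry of a word with a later, different entry. We prove that the permutations of a multiset can be listed cyclically by star transpositions if and only if no symbol fills more than half of the positions. This proves the Shen–Williams conjecture, a generalization of the middle levels conjecture, and answers a question of Gregor, Merino and Mütze. The proof is constructive and needs no computer verification.

## 1. Introduction

Let $A$ be a multiset of size $n$ with $r\ge2$ distinct symbols and largest multiplicity $\alpha$, and put
$$\Delta(A)=n-2\alpha .$$
The graph $G(A)$ has as vertices all arrangements of $A$ as a word. Two words are adjacent if they differ by a star transposition. We write $G(a_1,\dots,a_r)$ when the multiplicities are $a_1,\dots,a_r$.

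Shen and Williams [9] conjectured that the vertex-transitive graph $G(\alpha,\dots,\alpha)$ is always Hamiltonian, counting the single edge $G(1,1)$ as a cycle. Gregor, Merino and Mütze [3] asked more generally which graphs $G(A)$ are Hamiltonian.

**Previous results.** There is no Hamilton cycle if $\Delta<0$ [3]. Hamilton cycles were known in the following cases.

* $G(1,\dots,1)$, by Kompel'makher and Liskovets [5] and Slater [10]; see also Tchuente [11].
* $G(\alpha,\alpha)$. This is Mütze's middle levels theorem [6], with shorter proofs in [4, 7].
* $G(\alpha,\alpha-1,1)$, by [3].
* All $A$ with $\Delta\ge0$ and $\alpha\le4$, by [3], with computer assistance.

The paper [3] also treats all $A$ with $\Delta>0$, conditionally on a Hamilton-laceability conjecture for $\Delta=0$. Thus the Shen–Williams conjecture was known for $r=2$ and for $\alpha\le4$, and its smallest open case was $G(5,5,5)$.

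The recent general Hamiltonicity theorems for Cayley graphs [1] and regular expanders [2] do not apply here. They require degree at least a large power of $\log N$, where $N$ is the number of vertices. For $\Delta\ge0$, the degrees in $G(A)$ are $O(\log N)$.

**New result.** We settle every case.

**Theorem 1.** *Let $n\ge3$. The graph $G(A)$ has a Hamilton cycle if and only if $\Delta(A)\ge0$. In particular, the Shen–Williams conjecture holds.*

*Moreover, if $\Delta(A)>0$, then every edge lies on a Hamilton cycle. If $\Delta(A)=0$, then an edge lies on a Hamilton cycle exactly when it moves a symbol of multiplicity $n/2$.*

We neither use nor prove the laceability conjecture of [3].

**Method.** We follow the strategy of Mütze, Nummenpalo and Walczak [8]: start from a cycle factor, and join its cycles by local flips along a spanning tree of an auxiliary graph or hypergraph.

For $\Delta=0$, a spanning subgraph of $G(A)$ is a covering graph of the middle levels graph. The usual cycle factor lifts to this cover. However, the usual flipping hexagons can lift to 12-cycles that meet up to six cycles at once [3].

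Our new step is to rewire the factor on 70 vertices before lifting. This installs two paths that allow us to join lifted cycles two at a time. The first path lets us merge all lifts of one special cycle, and the second lets us absorb everything else.

For $\Delta>0$ we fix the last symbol, as in [3, 11], and join the resulting cycles by flipping 6-cycles and 8-cycles, as in [8].

## 2. Preliminaries

Positions are numbered $0,\dots,n-1$, and the entry in position $0$ is the *head*. The *type* of an edge is the pair of symbols it exchanges. We use two simple facts.

**Symmetry.** Permutations of the positions $1,\dots,n-1$ are automorphisms of $G(A)$. They preserve types and act transitively on the edges of each type.

**Balance.** The words whose head is a given symbol of multiplicity $\alpha$ form an independent set containing a fraction $\alpha/n$ of all vertices. Hence there is no Hamilton cycle if $\Delta<0$. If a symbol $0$ has multiplicity $n/2$, then every Hamilton cycle alternates between head $0$ and nonzero heads. It therefore uses only types $\{0,b\}$, and it uses each such type at least twice.

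A *cycle factor* is a set of disjoint cycles covering all vertices. A *switch* consists of two disjoint subpaths $P,P'$ of a cycle factor, together with two disjoint replacement paths in the graph. The replacement paths must cover exactly the vertices of $P\cup P'$, and each must join an end of $P$ to an end of $P'$.

If $P$ and $P'$ lie on different cycles, the replacement merges these cycles into one. It does not affect any vertex-disjoint switch. This gives the following lemma.

**Lemma 2.** *Given pairwise vertex-disjoint switches, form an auxiliary graph with one node for each cycle and one edge for each switch. Applying the switches of a spanning tree of a component merges the cycles of that component into one.* ∎

We often display only the head and a few other entries of a word. Within one such display, the positions shown are fixed and all words agree in the hidden positions.

## 3. The case Δ = 0

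**Proposition 3.** *Let $n\ge4$, and let the symbol $0$ have multiplicity $n/2$. Then $G(A)$ is Hamiltonian. Moreover, for any distinct nonzero symbols $b,d$, some directed Hamilton cycle contains two edges of the form*
$$0bd\to b0d,\qquad 0db\to d0b. \tag{1}$$

By symmetry, the two non-head positions shown in (1), and the arrangement of the hidden entries, can be prescribed arbitrarily.

Write $n=2k+2$, and call the $k+1$ nonzero entries *tokens*. For the rest of this section we omit the head, which is determined by the entries in positions $1,\dots,2k+1$.

Let $X$ be the spanning subgraph of $G(A)$ formed by the edges that move a $0$. A step in $X$ either picks up a token into the head or puts the head token into an empty position.

Let $M_k$ be the middle levels graph. Its vertices are the binary words of length $2k+1$ and weight $k$ or $k+1$, adjacent when they differ in one bit. Replacing all tokens by $1$ gives a covering map $X\to M_k$: every walk in $M_k$ has a unique lift from each vertex above its start. In particular, the preimage of a cycle is a union of disjoint cycles.

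A closed walk starting at a vertex of weight $k+1$ permutes the tokens, regarded as distinguishable objects. The resulting permutation of the occupied positions is the *monodromy* of the walk.

### 3.1. The standard factor

We recall the construction in [7]. A *Dyck word* is a binary word with equally many ones and zeros in which no prefix has more zeros than ones. Dyck words of length $2k$ encode ordered rooted trees with $k$ edges. The map
$$\rho(1u0v)=u1v0\qquad(u,v\text{ Dyck words})$$
moves the root to the next corner in the walk around the tree. Thus $\rho^{2k}$ is the identity, and the orbits of $\rho$ are the *plane trees* with $k$ edges.

By the cycle lemma, every vertex of $M_k$ has a unique representation $\langle x,\beta,s\rangle$, where $x$ is a Dyck word, $\beta\in\{0,1\}$ and $s\in\mathbb Z_{2k+1}$. This denotes the word that reads $\beta x$ cyclically from position $s$. The successor rule
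$$\langle x,1,s\rangle\to\langle x,0,s\rangle\to\langle\rho x,1,s+1\rangle$$
is a bijection that changes one bit in each step, and it defines a cycle factor $F$. Since $\gcd(2k,2k+1)=1$, the factor has exactly one cycle $C(T)$ for each plane tree $T$.

Let $u,v$ be Dyck words of total length $2k-4$. Starting at $x_0=\langle110u0v,0,s\rangle$ and $y_0=\langle101u0v,0,s\rangle$, the factor contains the following paths, with words read from position $s$:
$$\begin{aligned}
(x_0,\dots,x_6)={}&(0110u0v,\ 0110u1v,\ 0010u1v,\ 0011u1v,\\
&\ \ 0001u1v,\ 0101u1v,\ 0100u1v),\\
(y_0,y_1)={}&(0101u0v,\ 0111u0v).
\end{aligned}\tag{2}$$
They form a switch with replacement paths $(x_0,y_1)$ and $(y_0,x_5,x_4,x_3,x_2,x_1,x_6)$.

For fixed $s$, these switches are pairwise vertex-disjoint. Indeed, all the starting vertices are distinct, the last two coordinates of a vertex determine its index on its path, and the successor rule is injective. Note also that **every vertex in (2) has a $0$ in position $s$**.

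### 3.2. The cases k ≤ 2

If $k\le2$ and all tokens are equal, then $X\cong M_k$. There is only one plane tree, so $F$ is a Hamilton cycle.

If $k=1$ and the two tokens differ, the monodromy of the hexagon $M_1$ exchanges them. So $X$ is a 12-cycle that runs twice around $M_1$. The two lifts of a step that picks up a token give (1).

For $k=2$ with tokens $a,a,b$, take the path
$$\begin{gathered}
baa00,\ ba000,\ ba00a,\ 0a00a,\ 0a0ba,\ 0a0b0,\ 0aab0,\\
00ab0,\ a0ab0,\ a00b0,\ aa0b0,\ aa000,\ aa00b.
\end{gathered}$$
Its first twelve vertices represent the twelve orbits under cyclic shifts, each of size five. Its last vertex is the left shift of its first. Its five shifts therefore concatenate to a Hamilton cycle. The reversed cycle contains $ba00a\to ba000$ and $aa00b\to aa000$, which give (1).

For $k=2$ with distinct tokens $a,b,c$, take
$$abc00,\ ab000,\ ab0c0,\ 0b0c0,\ 0bac0,\ 0ba00,\ 0ba0c,\ 0b00c,\ ab00c.$$
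Let $g$ be the left shift combined with the relabelling $b\mapsto a$, $c\mapsto b$, $a\mapsto c$. The group $\langle g\rangle\cong\mathbb Z_5\times\mathbb Z_3$ acts freely on the 120 vertices. The first eight vertices of the path represent its eight orbits, and $g$ maps the first vertex to the last. So the fifteen images of the path concatenate to a Hamilton cycle. The images of the first and fifth edges include all six lifts of $11100\to11000$, which gives (1).

From now on, $k\ge3$.

### 3.3. Rewiring 70 vertices

Let $V=(10)^{k-3}$, and let $W$ be the set of the 70 vertices of $M_k$ that read $V$ in positions $8,\dots,2k+1$. We name a vertex of $W$ by the positions of its ones among $1,\dots,7$. For example, $1246$ means $1101010V$.

We first describe how $F$ passes through $W$.

*Claim.* For Dyck words $w,v$ of total length $2k$, the $2|w|$ steps of $F$ starting at $\langle wv,0,s\rangle$ end at $\langle vw,0,s+|w|\rangle$ and change only positions in $s,\dots,s+|w|$.

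This follows by induction on $|w|$. For $w=1w'0w''$, the Dyck word evolves as
$$1w'0w''v\ \to\ w'1w''v0\ \rightsquigarrow\ 1w''v0w'\ \to\ w''v1w'0\ \rightsquigarrow\ v1w'0w''.$$
Each wavy arrow uses the induction hypothesis. Each straight arrow consists of two steps, which change only positions among $s$, $s+1$ and $s+|w'|+2$. This proves the claim.

Hence, for each Dyck word $w$ of length six, $F$ has a 14-vertex path inside $W$ from the *entry* $\langle wV,1,1\rangle=1wV$ to the *exit* $\langle Vw,0,7\rangle=w0V$.

| $w$ | 111000 | 110100 | 110010 | 101100 | 101010 |
|---|---|---|---|---|---|
| entry | 1234 | 1235 | 1236 | 1245 | 1246 |
| exit | 123 | 124 | 125 | 134 | 135 |

These five paths are disjoint, by the argument used for (2), so they cover $W$.

From each exit, $F$ continues along an *arc* to the next entry. The interior of an arc lies outside $W$. It is empty for $k=3$ and nonempty for $k\ge4$. The arcs end as follows.

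| arc from | 123 | 124 | 125 | 134 | 135 |
|---|---|---|---|---|---|
| $k=3$ | 1236 | 1246 | 1245 | 1234 | 1235 |
| $k=4$ | 1234 | 1245 | 1235 | 1236 | 1246 |
| $k\ge5$ | 1234 | 1235 | 1245 | 1236 | 1246 |

To verify this table, note that after $\langle x,1,1\rangle$, the next vertex of the form $\langle\,\cdot\,,1,1\rangle$ has Dyck word $\rho^{2k+1}x=\rho x$. So we apply $\rho$ to $wV$ until the word again ends in $V$.

* For $k=3$, the orbits of $\rho$ are $(101010,110100)$ and $(110010,101100,111000)$.
* For $k\ge4$, the trees $101010V$ and $111000V$ have diameters two and four, and the other three have diameter three. So the arcs from 135 and 123 return to their own entries.
* For $k=4$, the other three words lie in the orbit
$$(11010010,\ 10101100,\ 11011000,\ 10110010,\ 11100100,\ 11001010,\ 10110100,\ 11101000).$$
* For $k\ge5$, we have $\rho^2(101100V)=110010V$. This tree has a vertex of degree two, whereas $110100V$ has none.

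Now replace the five paths in $W$ by the following five paths. Brackets mark two subpaths for later use.

```
Q1: 1246 246 [2456 256 2356 356 3456 456 1456 146
              1467 167 1267 126 1256 156] 1356 135

Q2: 1235 123

Q3: 1236 136 1367 367 3567 357 3457 345 1345 145 1245

Q4: 125 1257 257 2457 245 2345 235 2357 237 2347 234
    2346 236 2367 267 2567 567
    [1567 157 1357 137 1237 127 1247 247
     2467 467 4567 457 1457 147]
    1347 347 3467 346 1346 134

Q5: 1234 124
```

Consecutive sets differ in one element, and every 3-subset and 4-subset of $\{1,\dots,7\}$ occurs exactly once. The ten endpoints are the same as before. We therefore obtain a new cycle factor $F'$ of $M_k$.

Let $K\subset Q_1$ and $L\subset Q_4$ be the bracketed subpaths. Let $S$ be the cycle of $F'$ containing $Q_1$, directed as $Q_1$ is written.

**Lemma 4.** *If $k=3$, then $S$ is a Hamilton cycle of $M_k$. If $k\ge4$, then $M_k$ has a cycle factor consisting of $S$ and one further cycle $R$, which contains $L$.*

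*Proof.* For $k=3$, the arcs join $Q_1,\dots,Q_5$ in this order into one cycle.

Let $k\ge4$. Then $S$ consists of $Q_1$ and the arc from 135 to 1246. This arc belongs to the cycle of the star $(10)^k$.

For $k=4$, the other four arcs lie on one cycle of $F'$. For $k\ge5$, the arcs from 123 and 124 lie on one cycle of $F'$, and those from 125 and 134 lie on another. In both cases, for each plane tree $T$, all of $C(T)\setminus W$ lies on a single cycle $C'(T)$ of $F'$. Every cycle of $F'$ has this form, and $C'(T)=S$ only when $T$ is the star.

Take the switches (2) with $s=8$ for which neither tree is the star. Their vertices have a $0$ in position 8, whereas all vertices of $W$ have a $1$ there. So they are switches of $F'$ that avoid both $W$ and $S$. By Lemma 2, it suffices to show that they connect all non-star plane trees.

The trees $101u0v$ and $110u0v$ arise from $1u0v$ by attaching a leaf at two consecutive corners. The rooting of $1u0v$ is arbitrary, so a sequence of these moves can carry a leaf to any corner of the remaining tree.

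Suppose $T$ is neither a star nor a path. Choose a longest path in $T$, which has at least three edges, and a leaf outside it. Carry this leaf to an end of the path. All intermediate trees contain that path, so none is a star, and the final tree has larger diameter. Repeating this, we reach the path with $k$ edges. ∎

### 3.4. The monodromy of S

Base $S$ at the vertex 1246, whose occupied positions are $1,2,4,6,\dots,2k$.

**Lemma 5.** *The monodromy $\mu$ of $S$ fixes position 2 and permutes the other $k$ occupied positions in a single cycle.*

*Proof.* Let $k=3$ and start with $ab0c0d0$. At the vertices 135, 1236, 1245, 1567, 1234 and finally 1246, the words are
$$c0b0a00,\quad cdb00a0,\quad db0ac00,\quad b000adc,\quad cbad000,\quad cb0d0a0.$$
So $\mu=(1\ 6\ 4)$.

Let $k\ge4$. Start with token $t_0$ in position 1 and token $t_i$ in position $2i$ for $1\le i\le k$. After $Q_1$, the head is $h=t_3$ and the word is
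$$t_2\,0\,t_1\,0\,t_0\,0\,0\,t_4\,0\cdots t_k\,0.$$
It lies above $\langle(10)^k,0,7\rangle$.

The four steps of $F$ from $\langle(10)^k,0,s\rangle$ to $\langle(10)^k,0,s+2\rangle$ act on positions $s,s+1,s+2$ by
$$0t0\to0th\to00h\to t0h\to t00.$$
They restore the head. In the list of the other tokens, read cyclically from the current position $s$, they move the first token to the end.

Initially $s=7$, and this list is $(t_4,\dots,t_k,t_2,t_1,t_0)$. We first reach $s\equiv1\pmod{2k+1}$ after $2k-2$ groups of four steps. The list is then $(t_1,t_0,t_4,\dots,t_k,t_2)$. The arc ends one step earlier, with $h$ in position 1. Hence $\mu$ fixes 2 and maps
$$1\to4\to2k\to2k-2\to\cdots\to6\to1.\qquad∎$$

Let $\tau=(2\ 4)$. The conjugates of $\tau$ by powers of $\mu$ are all the transpositions that move position 2. So $\mu$ and $\tau$ generate the full symmetric group on the occupied positions. **This group is transitive on the vertices of $X$ above 1246, whatever the multiplicities of the tokens.**

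### 3.5. Joining the lifted cycles

The table shows a general lift $p$ of $K$ and a corresponding lift $q$ of $L$. The tokens $a,b,c,d$ need not be distinct. The entries beyond position 7 are the same throughout and are omitted.

| $i$ | $p_i$ | $q_i$ |
|---|---|---|
| 0 | `0a0bcd0` | `b000adc` |
| 1 | `0a00cd0` | `b000a0c` |
| 2 | `0ab0cd0` | `b0d0a0c` |
| 3 | `00b0cd0` | `b0d000c` |
| 4 | `00bacd0` | `bad000c` |
| 5 | `000acd0` | `ba0000c` |
| 6 | `b00acd0` | `ba0d00c` |
| 7 | `b00a0d0` | `0a0d00c` |
| 8 | `b00a0dc` | `0a0d0bc` |
| 9 | `b0000dc` | `000d0bc` |
| 10 | `ba000dc` | `000dabc` |
| 11 | `ba000d0` | `000da0c` |
| 12 | `ba00cd0` | `b00da0c` |
| 13 | `b000cd0` | `b00d00c` |

In each column, rows 1 and 12 are adjacent in $X$, and so are rows 6 and 13. Therefore
$$p^*=(p_5,p_4,p_3,p_2,p_1,p_{12},p_{11},\dots,p_6,p_{13})$$
is a path on the vertices $p_1,\dots,p_{13}$. Define $q^*$ in the same way.

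**Step 1: merging the cycles above $S$.** Suppose $a\ne b$, and let $p'$ be the lift of $K$ obtained by exchanging the roles of $a$ and $b$ in the table. Then $p'_0=0b0acd0$ is adjacent to $p_5$, and likewise $p_0$ is adjacent to $p'_5$. So $p$ and $p'$ form a switch with replacement paths
$$(p'_0,p^*)\quad\text{and}\quad(p_0,(p')^*).$$
Different unordered pairs $\{p,p'\}$ give vertex-disjoint switches.

Let $z$ be a vertex above 1246. Then $z$ and $\mu z$ lie on the same lifted cycle. The two steps from 1246 to the start of $K$ do not touch positions 2 and 4. So either $\tau z=z$, or one of our switches links the cycles through $z$ and $\tau z$. By transitivity, the auxiliary graph is connected. Lemma 2 gives a single cycle $H$ through all vertices above $S$.

Each replacement path runs from the start of a lift of $K$ to the end of another. Hence $H$ can be directed so that all lifts of edges of $S$ outside $K$ keep their direction. Also, $H$ contains every edge $p_9p_{10}$, since this edge belongs to both $p$ and $p^*$.

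For $k=3$, the cycle $H$ is already a Hamilton cycle.

**Step 2: absorbing the cycles above $R$.** Let $k\ge4$. On each cycle above $R$, choose one lift $q$ of $L$, and let $p$ be the corresponding lift of $K$. The table shows that $q_0$ is adjacent to $p_9$ and that $p_{10}$ is adjacent to $q_5$. So $q$ and the edge $p_9p_{10}$ of $H$ form a switch with replacement paths
$$(q_0,p_9)\quad\text{and}\quad(p_{10},q^*).$$
The correspondence $q\mapsto p$ is injective, so these switches are vertex-disjoint. Each replaces one edge of $H$ by a path through all vertices of one cycle above $R$. Applying all of them gives a Hamilton cycle of $X$.

This cycle traverses every lift of $1246\to246$ in that direction. Take two such lifts that differ by exchanging distinct tokens $b,d$ in positions 1 and 2. They give (1), which completes the proof of Proposition 3. ∎

## 4. The case Δ > 0

We now display the head again. Call a Hamilton cycle *rich* if it has at least two edges of every type.

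**Proposition 6.** *If $\Delta(A)\ge1$, then $G(A)$ has a rich Hamilton cycle. If $\Delta(A)\ge2$, then for any distinct symbols $b,c,d$, some directed rich Hamilton cycle contains two edges of the form*
$$bcd\to cbd,\qquad cdb\to dcb. \tag{3}$$

*Proof.* We use induction on $n$. Note that $\Delta\ge1$ implies $r\ge3$. For $n=3$, the graph is a hexagon with two edges of each type. Let $n\ge4$.

For a symbol $x$, *block $x$* is the subgraph induced by the words ending in $x$. It is isomorphic to $G(A-x)$, where $A-x$ has one copy of $x$ removed, and $\Delta(A-x)\ge\Delta(A)-1$. By symmetry, a Hamilton cycle of a block that uses some type can be moved to contain any prescribed edge of that type, without changing its numbers of edges of each type.

We use two flipping cycles, in which the last displayed entry is the last entry of the word:
$$(bdc,\ dbc,\ cbd,\ bcd,\ dcb,\ cdb), \tag{4}$$
$$(bdec,\ dbec,\ cbed,\ ebcd,\ dbce,\ bdce,\ edcb,\ cdeb). \tag{5}$$
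Their edges alternate between edges inside blocks and edges between blocks.

* The hexagon (4) has one edge in each of the blocks $b,c,d$, whose type is the pair of the other two symbols.
* The 8-cycle (5) has an edge of type $\{b,d\}$ in each of the blocks $c,e$, and an edge of type $\{c,e\}$ in each of the blocks $b,d$.

For distinct $b,c,d$, every edge of type $\{b,d\}$ in block $c$ extends to a hexagon (4). For any fourth symbol $e$, it also extends to an 8-cycle (5).

To *flip* such a cycle is to take the symmetric difference with it. If its edges inside blocks lie on distinct cycles of a factor, flipping merges these cycles. Flipping (4) preserves the number of edges of every type. Flipping (5) reduces each such number by at most two.

**Case 1: $\Delta\ge2$.** By induction, every block has a rich Hamilton cycle. Fix one in block $c$.

Partition the other symbols into groups. The first group is $\{b,d\}$ if $r$ is odd, and $\{b,d,e\}$ for some fourth symbol $e$ if $r$ is even. All other groups are pairs.

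For the first group, extend an edge of type $\{b,d\}$ on the fixed cycle to (4) or (5), respectively. For every other group $\{x,y\}$, extend an edge of type $\{x,y\}$ on the fixed cycle to a hexagon. These flipping cycles are vertex-disjoint. Each block other than $c$ now has one prescribed edge, and we choose a rich Hamilton cycle of that block through it. Performing all flips gives a Hamilton cycle of $G(A)$.

Before flipping, each type $\{x,y\}$ occurs at least twice in each of the $r-2$ blocks other than $x$ and $y$. We use (5) at most once, and only when $r\ge4$. So the resulting cycle is rich.

To obtain (3), perform the flip for the first group first. Exactly two edges of the merged cycle then join block $c$ to other blocks, so one leaves that block and the other enters it. With a suitable direction, and hiding $e$ if present, they are
$$bdc\to cdb,\qquad cbd\to dbc.$$
This is (3) with the two non-head positions displayed in the opposite order. The later flips only replace edges inside block $c$ by paths, so they preserve these two directed edges.

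**Case 2: $\Delta=1$.** Here $n=2\alpha+1$ with $\alpha\ge2$. Let $0$ be a symbol of multiplicity $\alpha$.

By Proposition 3, every block $x\ne0$ has a Hamilton cycle. By balance, any such cycle uses each type $\{0,y\}$ with $y\ne0,x$ at least twice.

Block $0$ has a Hamilton cycle that uses each type consisting of two nonzero symbols at least twice. Indeed, if $0$ is the only symbol of multiplicity $\alpha$, then $\Delta(A-0)=2$ and induction applies. Otherwise the multiplicities are $(\alpha,\alpha,1)$, and we apply Proposition 3 and balance to the other symbol of multiplicity $\alpha$.

Together, these cycles contain every type at least twice. We will flip only hexagons, so the result will be rich.

If $r$ is odd, pair up the nonzero symbols. Attach each pair of blocks to block $0$ by a hexagon, as in Case 1. All the required types are available by the preceding paragraphs.

If $r$ is even, then $r\ge4$ and $\Delta(A-0)=2$. Choose distinct nonzero symbols $b,c,d$. By (3), block $0$ has a directed rich Hamilton cycle containing
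$$bcd0\to cbd0,\qquad cdb0\to dcb0.$$
By (1) and symmetry, block $c$ has a directed Hamilton cycle containing
$$0bdc\to b0dc,\qquad 0dbc\to d0bc,$$
with the same displayed positions and the same hidden entries. Choose Hamilton cycles of blocks $b$ and $d$ through the edges $\{c0db,0cdb\}$ and $\{c0bd,0cbd\}$, respectively. Now flip the two disjoint hexagons
$$(bcd0,\ cbd0,\ 0bdc,\ b0dc,\ c0db,\ 0cdb),$$
$$(dcb0,\ cdb0,\ 0dbc,\ d0bc,\ c0bd,\ 0cbd).$$
Deleting the six edges inside blocks leaves six paths, which cover the four blocks. Writing $\rightsquigarrow$ for these paths and $\to$ for the new edges, we obtain the single cycle
$$\begin{aligned}
cbd0&\rightsquigarrow cdb0\to0dbc\rightsquigarrow b0dc\to c0db\rightsquigarrow0cdb\to bcd0\\
&\rightsquigarrow dcb0\to0cbd\rightsquigarrow c0bd\to d0bc\rightsquigarrow0bdc\to cbd0.
\end{aligned}$$

Finally, pair up the remaining $r-4$ symbols and attach their blocks by hexagons. The required edges in block $0$ are still present, since we deleted only edges of types $\{b,c\}$ and $\{c,d\}$ there. ∎

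**Proof of Theorem 1.** Balance shows that $\Delta\ge0$ is necessary, and Propositions 3 and 6 show that it is sufficient. For $\Delta>0$, a rich cycle uses every type. For $\Delta=0$, balance shows that a Hamilton cycle uses exactly the types containing a symbol of multiplicity $n/2$. The statements about individual edges now follow by symmetry. ∎

## References

1. B. Bedert, N. Draganić, A. Müyesser, M. Pavez-Signé, *The Lovász conjecture holds for moderately dense Cayley graphs*, arXiv:2603.08675 (2026).
2. D. Bradač, O. Janzer, *Hamiltonicity of regular sublinear expanders*, arXiv:2605.15043 (2026).
3. P. Gregor, A. Merino, T. Mütze, *Star transposition Gray codes for multiset permutations*, J. Graph Theory 103 (2023); arXiv:2108.07465.
4. P. Gregor, T. Mütze, J. Nummenpalo, *A short proof of the middle levels theorem*, Discrete Analysis 2018:8.
5. V. L. Kompel'makher, V. A. Liskovets, *Sequential generation of arrangements by means of a basis of transpositions*, Kibernetika (1975).
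6. T. Mütze, *Proof of the middle levels conjecture*, Proc. London Math. Soc. 112 (2016), 677–713.
7. T. Mütze, *A book proof of the middle levels theorem*, Combinatorica 44 (2024), 205–208.
8. T. Mütze, J. Nummenpalo, B. Walczak, *Sparse Kneser graphs are Hamiltonian*, J. London Math. Soc. 103 (2021); arXiv:1711.01636.
9. X. S. Shen, A. Williams, *A k-ary middle levels conjecture*, Thailand–Japan Conference on Discrete and Computational Geometry, Graphs, and Games (2021).
10. P. J. Slater, *Generating all permutations by graphical transpositions*, Ars Combin. 5 (1978).
11. M. Tchuente, *Generation of permutations by graphical exchanges*, Ars Combin. 14 (1982).
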